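\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Self-dual codes beyond the Gilbert--Varshamov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 94B65; Secondary 94B05, 11T71, 60C05}
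\keywords{Self-dual code, doubly even code, Gilbert--Varshamov bound, isotropic subspace, minimum distance, Poisson approximation}

\begin{abstract}
We prove that for every large $n$ divisible by $8$, there is a doubly even self-dual binary code of length $n$ that exceeds the Gilbert--Varshamov bound by a factor proportional to $n$. This improves the 1972 bound of MacWilliams, Sloane, and Thompson by an unbounded factor. The same gain holds for Euclidean, Hermitian, and symplectic self-dual codes over any fixed finite field, and for self-orthogonal codes of any fixed positive rate.

These results follow from a formula, with exponentially small error, for the distribution of the minimum distance of a random code in each family.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:introduction}

\subsection{Binary self-dual codes}

F.~J.~MacWilliams, N.~J.~A.~Sloane, and J.~G.~Thompson \cite{MST72} proved that if $8 \mid n$ and
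\begin{equation}
\label{E:MST}
	\sum_{0<w\le d,\; 4 \mid w} \binom{n}{w} < 2^{n/2-2}+1,
\end{equation}
then some doubly even self-dual binary code of length $n$ has minimum distance greater than $d$. Their reason is that under \eqref{E:MST}, a random such code contains on average less than one nonzero word of weight at most $d$. Up to a bounded factor, \eqref{E:MST} is the Gilbert--Varshamov condition for rate $1/2$. The same average gives the standard existence bounds for the other families of self-dual codes: see \cite{PP73} and \cite[\S10]{RS98}.

For unrestricted binary codes, T.~Jiang and A.~Vardy \cite{JV04} showed that the Gilbert--Varshamov condition can be relaxed by a factor proportional to $n$. Their codes are independent sets in a graph, and need not even be linear. Can self-dual codes achieve such a gain? We show that they can, in every large length in which they exist.

\begin{theorem}
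\label{T:binary}
There is a constant $c>0$ with the following property. If $n$ is a sufficiently large even integer and
\[
	\sum_{w \le d} \binom{n}{w} \le c\, n\, 2^{n/2},
\]
then there is a self-dual binary code of length $n$ and minimum distance greater than $d$. If $8 \mid n$, then the code may be taken to be doubly even.
\end{theorem}

\subsection{The classical families}
\label{S:families}

Let $F$ be a field with $q$ elements. Each row of the following table specifies an $F$-vector space $A$ (the alphabet), a nondegenerate pairing $A \times A \to F$, a finite abelian group $\Gamma$, and a function $Q \colon A \to \Gamma$.
\[
\begin{array}{c|c|c|c|c|c}
\text{family} & \text{field} & A & \langle x,y \rangle & \Gamma & Q(x) \\ \hline
\text{Euclidean} & \text{any } q & F & xy & F & x^2 \\
\text{doubly even} & q=2 & F & xy & \Z/4\Z & Q(0)=0,\ Q(1)=1 \\
\text{Hermitian} & q \text{ a square} & F & x y^{\sqrt{q}} & F & x^{1+\sqrt{q}} \\
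\text{symplectic} & \text{any } q & F^2 & x_1y_2-x_2y_1 & 0 & 0
\end{array}
\]
Fix a row, and let $a:=\#A$ and $V:=A^n$. Extend $\langle\;,\;\rangle$ and $Q$ to $V$ by summing over coordinates. Call a vector $x$ \defi{isotropic} if $Q(x)=0$, and call a subspace \defi{isotropic} if both $Q$ and $\langle\;,\;\rangle$ vanish on it. The \defi{self-dual codes} of the family are the isotropic subspaces $C$ with $C=C^\perp$. Call $n$ \defi{admissible} if there is at least one.

In the doubly even family, and in the Euclidean family with $q$ even, let $R$ be the line spanned by $\one:=(1,\ldots,1)$. In these cases $\langle x,\one \rangle^2 = \langle x,x \rangle$. In all other cases let $R:=0$. Then every isotropic vector is orthogonal to $R$, so every self-dual code contains $R$.

Fix also a rate $\rho \in (0,1/2]$, and let $k:=\lfloor \rho \dim_F V \rfloor$. Let $\calC_n$ be the set of $k$-dimensional isotropic subspaces of $V$ containing $R$. If $\rho=1/2$ and $n$ is admissible, then $\calC_n$ is the set of all self-dual codes in the family. Let $\wt(x)$ be the number of nonzero coordinates of $x \in A^n$, and let $d(C)$ be the least weight of a nonzero vector of $C$. Define
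\[
	D := \frac{a^n}{q^k}, \qquad
	\Vol_n(d) := \sum_{w \le d} \binom{n}{w} (a-1)^w.
\]
In this notation the Gilbert--Varshamov condition is $\Vol_n(d) \le D$.

\begin{theorem}
\label{T:existence}
There is a constant $c>0$, depending only on the family, $q$, and $\rho$, such that if $n$ is admissible and sufficiently large, and $\Vol_n(d) \le cnD$, then some $C \in \calC_n$ has $d(C)>d$.
\end{theorem}

Theorem~\ref{T:binary} is the case $q=2$, $\rho=1/2$ for the first two families.

In the range of Theorem~\ref{T:existence}, a random code may have on the order of $n$ words of weight at most $d$, and the codes that we want are then exponentially rare. We find them by computing how rare they are. Let $N$ be the number of isotropic vectors in $V$, and let $N_d$ be the number of those that are nonzero and have weight at most $d$. Define
\[
	\lambda_d := \frac{q^k N_d}{(q-1)N}.
\]

\begin{theorem}
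\label{T:distribution}
There is a constant $b>0$, depending only on the family, $q$, and $\rho$, such that if $C$ is chosen uniformly at random from $\calC_n$, then
\[
	\Prob\left( d(C)>d \right) = e^{-\lambda_d} + O(e^{-bn})
\]
as $n \to \infty$ through admissible values, uniformly for $0 \le d \le n$.
\end{theorem}

To express the gain in terms of distance, let
\[
	H(t) := t \log_a(a-1) - t \log_a t - (1-t) \log_a(1-t),
\]
let $\delta \in (0,1-1/a)$ be the solution to $H(\delta)=1-\rho$, and let
\[
	z := \frac{\delta}{(a-1)(1-\delta)} \in (0,1).
\]

\begin{corollary}
\label{C:distance}
For every large admissible $n$, some $C \in \calC_n$ has
\[
	d(C) \ge \delta n + \frac{3}{2} \cdot \frac{\log n}{\log(1/z)} - O(1).
\]
\end{corollary}

\begin{remark}
The Gilbert--Varshamov condition gives the same inequality with $1/2$ in place of $3/2$. Thus we triple the second term. We do not improve the leading term $\delta n$.
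\end{remark}

\begin{example}
For self-dual binary codes, $\delta \approx 0.110$, and the coefficient of $\log n$ rises from about $0.24$ to about $0.72$. For the symplectic family with $q=2$ and $\rho=1/2$, the codes are the additive self-dual codes over $\F_4$, which describe stabilizer states of $n$ qubits \cite{CRSS98}. Here $\delta \approx 0.189$, and the coefficient rises from about $0.20$ to about $0.59$.
\end{example}

\subsection{Earlier work}

The closest results known to us are the following.
\begin{itemize}
\item V.~Vu and L.~Wu \cite{VW05} extended the theorem of Jiang and Vardy to larger alphabets, again with nonlinear codes.
\item P.~Gaborit and G.~Z\'emor \cite{GZ08} gained a factor proportional to $n$ for binary linear codes of rate $1/2$ along an infinite sequence of lengths. They used random double circulant codes, with no self-duality condition.
\item J.~Hao, H.~Huang, G.~Livshyts, and K.~Tikhomirov \cite{HHLT22} found the distribution of the minimum distance of a random linear code with error $O(e^{-c\sqrt{n}})$, and deduced a gain of order $\sqrt{n}$. C.~Yuan and R.~Zhu \cite{YZ26} obtained a gain of order $\sqrt{n}$ for linear codes and for quantum stabilizer codes.
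\item For Euclidean self-dual codes over fields of non-prime order $q \ge 64$, $q \ne 125$, A.~Bassa and H.~Stichtenoth \cite{BS19} improved even the leading term, using algebraic curves. Over those fields their existence theorem is stronger than ours. It does not cover small fields or prime fields.
\end{itemize}
As far as we know, no gain by an unbounded factor was available for self-dual binary codes, doubly even or not.

Our method is a truncated inclusion-exclusion over linearly independent sets of words. This idea comes from the geometry of numbers, where W.~Schmidt \cite{Sch58} used it to estimate the probability that a Haar-random lattice avoids a set of volume $O(n)$. See \cite{Kim20} and \cite{Kla26} for later work on Poisson approximation of such lattices, and \cite{Meh26} for Narain lattices. The passage from a distribution theorem to an existence theorem is as in \cite{HHLT22}.

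In a random self-dual code, however, linearly independent words do not occur independently. Two words can occur together only if they are orthogonal, and conditioning on $j$ words multiplies the probability of each remaining candidate by about $q^j$ (Section~\ref{S:isotropic}). The character sum estimate of Section~\ref{S:balls} shows that about $q^{-j}$ of the low-weight words remain candidates, so the two effects cancel. In Section~\ref{S:sieve} we isolate a class of sets of words, closed under taking subsets, for which this cancellation holds with exponentially small error while $j$ grows linearly with $n$. We then sieve using only those sets.

From now on, $n$ is admissible and sufficiently large. All constants, including those implied by $O$, $\gg$, and $\asymp$, may depend on the family, $q$, and $\rho$, but not on $n$ or $d$.

\section{Random isotropic subspaces}
\label{S:isotropic}

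\subsection{Conditional probabilities}

For an isotropic subspace $U \subseteq V$, let $I(U)$ be the set of isotropic vectors in $U^\perp - U$.

\begin{proposition}
\label{P:conditional}
Let $U$ be an isotropic subspace with $R \subseteq U$ and $\dim U<k$. Let $C$ be uniformly distributed in $\calC_n$.
\begin{enumerate}[\upshape (a)]
\item We have $\Prob(U \subseteq C)>0$.
\item If $U \subseteq C$, then $C-U \subseteq I(U)$.
\item For every $x \in I(U)$,
\[
	\Prob\left(x \in C \mid U \subseteq C\right) = \frac{q^k - \#U}{\#I(U)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item
The space $R^\perp/R$ carries a nondegenerate form. It is the quadratic form $Q$ in the Euclidean family with $q$ odd, and the quadratic form $\frac12 \wt \bmod 2$ in the doubly even family. It is an alternating form in the symplectic family and in the Euclidean family with $q$ even, and a Hermitian form in the Hermitian family. In every case, the isotropic subspaces of $V$ containing $R$ correspond to the subspaces of $R^\perp/R$ on which this form vanishes. By Witt's theorem \cite[Theorem~7.4]{Tay92}, the isometry group acts transitively on those of any given dimension.

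Also, $\calC_n$ is nonempty, since $n$ is admissible. Hence, for an isotropic $U' \supseteq R$ of dimension at most $k$, the number of members of $\calC_n$ containing $U'$ is positive and depends only on $\dim U'$.
\item
This holds because $C$ is isotropic.
\item
We have $Q(x+y)=Q(x)+Q(y)$ whenever $\langle x,y \rangle=0$, and scalar multiples of isotropic vectors are isotropic. So $U+Fx$ is isotropic for every $x \in I(U)$. By the proof of (a), the conditional probability is the same for all $x \in I(U)$. By (b), these probabilities sum to $q^k-\#U$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Counting isotropic vectors}

Let $g:=\#\Gamma$.

\begin{lemma}
\label{L:many isotropic}
We have $N \ge a^{n-g}$, and $N_d \ge \Vol_{n-g}(d-g)-1$ for $g \le d \le n$.
\end{lemma}

\begin{proof}
Since $Q(0)=0$, the set of sums of $j$ elements of $Q(A)$ increases with $j$. It stabilizes by the time $j=g$, and it is then the subgroup of $\Gamma$ generated by $Q(A)$. This subgroup contains $-Q(x)$ for each $x \in A^{n-g}$. So each such $x$ can be extended to an isotropic vector of $A^n$, and the extension has weight at most $\wt(x)+g$.
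\end{proof}

In particular,
\begin{equation}
\label{E:lambda upper}
	\frac{q^k}{N} \le \frac{a^g}{D}
	\qquad \text{and} \qquad
	\lambda_d \le a^g \, \frac{\Vol_n(d)}{D}.
\end{equation}

\section{Hamming balls}
\label{S:balls}

\subsection{Volumes}

Suppose that $d/n$ stays in a compact subinterval of $(0,1-1/a)$. Then $\Vol_n(d)$ is within a bounded factor of its last term, so Stirling's formula gives
\begin{equation}
\label{E:Stirling}
	\Vol_n(d) \asymp n^{-1/2} a^{nH(d/n)}
	\qquad \text{and} \qquad
	\Vol_{n-g}(d-g) \asymp \Vol_n(d+1).
\end{equation}
For fixed $\kappa>0$, let $d_\kappa$ be the largest $d$ with $\Vol_n(d) \le \kappa nD$. We have $D \asymp a^{nH(\delta)}$ and $H'(\delta)=\log_a(1/z)$. So \eqref{E:Stirling} and Taylor's theorem give
\begin{equation}
\label{E:d kappa}
	d_\kappa = \delta n + \frac32 \cdot \frac{\log n}{\log(1/z)} + O(1),
\end{equation}
where the implied constant may depend also on $\kappa$.

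Let $Z:=1+(a-1)z=1/(1-\delta)$. Then $z^{-\delta} Z = a^{H(\delta)}$, so \eqref{E:d kappa} with $\kappa=1$ gives
\begin{equation}
\label{E:saddle}
	z^{-d} Z^n = O(n^{3/2} D) \qquad \text{for all $d \le d_1$.}
\end{equation}

\subsection{Spread vectors}

\begin{definition}
Given $d$, call a vector \defi{light} if it is nonzero, isotropic, and of weight at most $d$. Call a vector $u$ \defi{spread} if for every $t \in A$, at least $\delta n/2$ coordinates of $u$ differ from $t$.
\end{definition}

Both properties are preserved by multiplication by $F^\times$. Fix a nontrivial additive character $\psi$ of $F$.

\begin{proposition}
\label{P:estimates}
There is a constant $\beta>0$ such that the following hold for all $d \le d_1$.
\begin{enumerate}[\upshape (a)]
\item At most $e^{-\beta n} D$ vectors of $V$ are not spread.
\item If $\wt(u) \ge \delta n/2$, then at most $e^{-\beta n} D$ vectors $x$ satisfy both $\wt(x) \le d$ and $\wt(x+u) \le d$.
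\item If $u$ is spread, then
\[
	\Bigl| \sum_{x \textup{ light}} \psi(\langle x,u \rangle) \Bigr| \le e^{-\beta n} D
	\qquad \text{and} \qquad
	\Bigl| \sum_{x \textup{ isotropic}} \psi(\langle x,u \rangle) \Bigr| \le e^{-\beta n} N.
\]
\item Each of $D$, $N$, and $q^k$ is at least $e^{\beta n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find a $\beta$ for each part separately.
\begin{enumerate}[\upshape (a)]
\item
A vector that is not spread lies within distance $\delta n/2$ of one of the $a$ constant vectors. By \eqref{E:Stirling} there are $O(a^{nH(\delta/2)})$ such vectors, and $H(\delta/2)<H(\delta)$.
\item
Since $z<1$, the number in question is at most
\[
	\sum_{x \in V} z^{(\wt(x)+\wt(x+u))/2-d}
	= z^{-d} Z^{n-\wt(u)} \left( 2\sqrt{z} + (a-2) z \right)^{\wt(u)}.
\]
Now $2\sqrt{z}+(a-2)z = Z-(1-\sqrt{z})^2 < Z$. Apply \eqref{E:saddle}.
\item
The indicator function of $Q(x)=0$ is the average of $\gamma(Q(x))$ over the characters $\gamma$ of $\Gamma$. For each $\gamma$, define the polynomial
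\[
	P_\gamma(\zeta) := \sum_{x \in V} \zeta^{\wt(x)} \gamma(Q(x)) \psi(\langle x,u \rangle)
	= \prod_{i=1}^n f_\gamma(\zeta,u_i),
\]
where
\[
	f_\gamma(\zeta,t) := 1 + \zeta \sum_{y \in A-\{0\}} \gamma(Q(y)) \psi(\langle y,t \rangle).
\]
For complex $\zeta \ne 0$ we have $|f_\gamma(\zeta,t)| \le 1+(a-1)|\zeta|$, with equality only if
\[
	\zeta \gamma(Q(y)) \psi(\langle y,t \rangle) = |\zeta| \qquad \text{for all $y \ne 0$.}
\]
If equality holds for both $t$ and $t'$, then $\psi(\langle y,t-t' \rangle)=1$ for all $y \in A$, so $t=t'$ by nondegeneracy. By compactness there is a constant $\theta \in (0,1)$ such that
\[
	\min\left( |f_\gamma(\zeta,t)|, |f_\gamma(\zeta,t')| \right) \le \theta \left(1+(a-1)|\zeta|\right)
\]
for all $\gamma$, all $t \ne t'$, and all $\zeta$ with $|\zeta| \in \{z,1\}$. Thus, given $\gamma$ and such a $\zeta$, a factor $\theta$ is saved for all but at most one $t \in A$. Since $u$ is spread,
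\[
	|P_\gamma(\zeta)| \le \theta^{\delta n/2} \left(1+(a-1)|\zeta|\right)^n.
\]

By Cauchy's estimate on the circle $|\zeta|=z$, the coefficient of $\zeta^w$ in $P_\gamma$ has absolute value at most $\theta^{\delta n/2} z^{-w} Z^n$. Sum over $1 \le w \le d$, average over $\gamma$, and apply \eqref{E:saddle}. This shows that the first sum is $O(n^{5/2} \theta^{\delta n/2} D)$.

The second sum is the average of $P_\gamma(1)$ over $\gamma$. By Lemma~\ref{L:many isotropic}, its absolute value is at most $\theta^{\delta n/2} a^n \le \theta^{\delta n/2} a^g N$.
\item
We have $D \asymp a^{(1-\rho)n}$, $N \asymp a^n$, and $q^k \asymp a^{\rho n}$. \qedhere
\end{enumerate}
\end{proof}

\section{Sieving out the light words}
\label{S:sieve}

In this section $d \le d_1$, and $C$ is uniformly distributed in $\calC_n$. With $\beta$ as in Proposition~\ref{P:estimates}, let
\[
	\lambda := \lambda_d, \qquad
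	\epsilon := \frac{\beta}{8 \log q}, \qquad
	r := \lfloor \epsilon n \rfloor, \qquad
	\eta := e^{-\beta n/2}.
\]
By \eqref{E:lambda upper}, we have $\lambda=O(n)$.

\subsection{Clean sets}

A \defi{light point} is a $1$-dimensional subspace of $V$ spanned by a light vector. Since $C$ is isotropic, $d(C)>d$ if and only if $C$ contains no light point. For a set $S$ of light points, let $W_S$ be their span, and let $U_S:=W_S+R$.

\begin{definition}
A set $S$ of light points is \defi{clean} if
\begin{enumerate}[\upshape (i)]
\item $U_S$ is isotropic of dimension $\#S+\dim R$;
\item every nonzero vector of $W_S$ is spread; and
\item the only light points contained in $U_S$ are the members of $S$.
\end{enumerate}
\end{definition}

The empty set is clean, since the nonzero vectors of $R$ have weight $n>d$. Any subset $S'$ of a clean set $S$ is clean. Indeed, (i) and (ii) pass to subsets, and (iii) does too because, by (i), no member of $S-S'$ lies in $U_{S'}$.

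Given a clean set $S$, consider the light points $P \subseteq C$ with $P \notin S$. Let $Y_S^+$ be the number of them for which $S \cup \{P\}$ is clean, and let $Y_S^-$ be the number of the others.

\begin{proposition}
\label{P:one step}
If $S$ is clean and $\#S \le r$, then
\[
	\left| \Exp\left(Y_S^+ \mid U_S \subseteq C\right) - \lambda \right| \le \eta
	\qquad \text{and} \qquad
	\Exp\left(Y_S^- \mid U_S \subseteq C\right) \le \eta.
\]
\end{proposition}

\begin{proof}
Write $j:=\#S$, $W:=W_S$, and $U:=U_S$. Then $\#W=q^j \le e^{\beta n/8}$ and $\#U \le q^{j+1}$. In particular, $\dim U<k$ by Proposition~\ref{P:estimates}(d). Let
\[
	\omega := q^{2j} e^{-\beta n} \le e^{-3\beta n/4}.
\]

An isotropic vector lies in $U^\perp$ if and only if it lies in $W^\perp$. The indicator function of $W^\perp$ is
\[
	x \mapsto q^{-j} \sum_{u \in W} \psi(\langle x,u \rangle).
\]
Sum this over all isotropic $x$, and then over all light $x$. In each sum, $u=0$ gives the main term, and by (ii) the other terms are bounded by Proposition~\ref{P:estimates}(c). Removing the vectors of $U$ and using Proposition~\ref{P:estimates}(d), we obtain
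\begin{align}
\label{E:all candidates}
	\#I(U) &= q^{-j} N \left(1+O(\omega)\right), \\
\label{E:light candidates}
	\#\{x \in I(U) : x \text{ is light}\} &= q^{-j} \left( N_d + O(\omega D) \right).
\end{align}
By Proposition~\ref{P:conditional}(c) and \eqref{E:all candidates}, each $x \in I(U)$ lies in $C$ with conditional probability
\begin{equation}
\label{E:pi}
	\pi := \frac{q^k-\#U}{\#I(U)} = \frac{q^{k+j}}{N} \left(1+O(\omega)\right).
\end{equation}
By \eqref{E:lambda upper}, we have $\pi=O(q^j/D)$.

Suppose that $U \subseteq C$. By (iii), the light points of $C$ that are not members of $S$ are exactly those not contained in $U$. By Proposition~\ref{P:conditional}(b), each of them contains $q-1$ light vectors of $I(U)$. Multiplying \eqref{E:light candidates} by $\pi/(q-1)$ therefore gives
\begin{equation}
\label{E:total}
	\Exp\left(Y_S^+ + Y_S^- \mid U \subseteq C\right)
	= \lambda \left(1+O(\omega)\right) + O(\omega)
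	= \lambda + O(n\omega).
\end{equation}

Now let $x \in I(U)$ be light, and suppose that $S \cup \{Fx\}$ is not clean. It satisfies (i), so it fails (ii) or (iii). After scaling, one of the following holds:
\begin{itemize}
\item $x+u$ is not spread for some $u \in W$;
\item $x+u$ is light for some nonzero $u \in U$.
\end{itemize}
A nonzero $u \in U$ is either a nonzero vector of $R$, or the sum of a spread vector and a constant vector. In both cases $\wt(u) \ge \delta n/2$. So parts (a) and (b) of Proposition~\ref{P:estimates} leave at most $2q^{j+1} e^{-\beta n} D$ possibilities for $x$. Multiplying by $\pi$ gives
\[
	\Exp\left(Y_S^- \mid U \subseteq C\right) = O(\omega).
\]
Since $n\omega=o(\eta)$, this and \eqref{E:total} prove both inequalities.
\end{proof}

\subsection{Moments}

Let $M_j$ be the expected number of clean sets of size $j$ whose members are all contained in $C$.

\begin{corollary}
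\label{C:moments}
For $0 \le j \le r$,
\[
	\left| M_j - \frac{\lambda^j}{j!} \right| \le \frac{(\lambda+\eta)^j-\lambda^j}{j!}.
\]
\end{corollary}

\begin{proof}
Since $R \subseteq C$, the members of $S$ are contained in $C$ if and only if $U_S \subseteq C$. A clean set of size $j+1$ has exactly $j+1$ clean subsets of size $j$. So for $j<r$, Proposition~\ref{P:one step} gives
\[
	(j+1) M_{j+1}
	= \sum_{\substack{S \text{ clean} \\ \#S=j}} \Prob(U_S \subseteq C) \, \Exp\left(Y_S^+ \mid U_S \subseteq C\right)
	= M_j (\lambda+\eta_j)
\]
for some $\eta_j$ with $|\eta_j| \le \eta$. Since $M_0=1$, we obtain $j!\, M_j = \prod_{i<j} (\lambda+\eta_i)$. Expand the product.
\end{proof}

\subsection{Inclusion-exclusion}

We need a form of the Bonferroni inequalities in which only some of the subsets are counted.

\begin{lemma}
\label{L:sieve}
Let $X$ be a finite set, and let $\calK$ be a family of subsets of $X$ that contains $\emptyset$ and is closed under taking subsets. Let $K_j$ be the number of members of $\calK$ of size $j$. Let $B$ be the number of pairs $(S,P)$ with $S \in \calK$, $\#S<r$, $P \in X-S$, and $S \cup \{P\} \notin \calK$. Then
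\[
	\Bigl| 1_{X=\emptyset} - \sum_{j=0}^r (-1)^j K_j \Bigr| \le K_r + B.
\]
\end{lemma}

\begin{proof}
If $X=\emptyset$, then the left side is $0$. Otherwise fix $P \in X$. Among the members of $\calK$ of size at most $r$, match each $S$ containing $P$ with $S-\{P\}$. Matched sets cancel in the alternating sum. An unmatched $S$ does not contain $P$, and either $\#S=r$, or $(S,P)$ is counted by $B$.
\end{proof}

\begin{proposition}
\label{P:small lambda}
Let $\alpha:=\min(\beta/4,\epsilon/10)$. If $d \le d_1$ and $\lambda \le \alpha n$, then
\[
	\Prob\left(d(C)>d\right) = e^{-\lambda} + O(e^{-\alpha n}).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:sieve} with $X$ the set of light points contained in $C$, and $\calK$ the family of its clean subsets. Then $\Exp(K_j)=M_j$. Corollary~\ref{C:moments} gives $M_j \le (\lambda+1)^j/j!$ for $j \le r$, and
\[
	\sum_{j=0}^r \left| M_j - \frac{\lambda^j}{j!} \right| \le e^{\lambda+\eta}-e^\lambda \le \eta e^{\lambda+1}.
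\]
Proposition~\ref{P:one step} gives $\Exp(B) \le \eta \sum_{j<r} M_j \le \eta e^{\lambda+1}$. Taylor's theorem gives
\[
	\Bigl| e^{-\lambda} - \sum_{j=0}^r \frac{(-\lambda)^j}{j!} \Bigr| \le \frac{\lambda^{r+1}}{(r+1)!}.
\]
Taking expectations in Lemma~\ref{L:sieve} and combining these bounds, we find that
\[
	\left| \Prob\left(d(C)>d\right) - e^{-\lambda} \right|
	\le 2 \eta e^{\lambda+1} + \frac{(\lambda+1)^r}{r!} + \frac{\lambda^{r+1}}{(r+1)!}.
\]
The first term on the right is $O(e^{-\beta n/4})$, since $\lambda \le \beta n/4$. Since $\lambda \le \epsilon n/10$, each of the other two is at most $(e(\lambda+1)/r)^r \le 3^{-r} = O(e^{-\epsilon n})$.
\end{proof}

\section{The minimum distance}
\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:distribution}]
Let $\alpha$ be as in Proposition~\ref{P:small lambda}, and let $\kappa:=\min(1,\alpha a^{-g})$. If $d \le d_\kappa$, then $d \le d_1$, and $\lambda_d \le \alpha n$ by \eqref{E:lambda upper}. So Proposition~\ref{P:small lambda} applies.

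It remains to treat $d>d_\kappa$. Lemma~\ref{L:many isotropic}, \eqref{E:Stirling}, and the maximality of $d_\kappa$ give
\[
	N_{d_\kappa} \gg \Vol_n(d_\kappa+1) > \kappa nD.
\]
Since $N \le a^n$, it follows that $\lambda_{d_\kappa} \ge N_{d_\kappa}/(qD) \ge \alpha' n$ for some constant $\alpha'>0$. Let $b:=\min(\alpha,\alpha')$. By the previous paragraph, both $e^{-\lambda_d}$ and $\Prob(d(C)>d)$ are $O(e^{-bn})$ at $d=d_\kappa$. Both are nonnegative and nonincreasing in $d$, so their difference is $O(e^{-bn})$ for all larger $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:existence} and Corollary~\ref{C:distance}]
Let $c:=b a^{-g}/2$. If $\Vol_n(d) \le cnD$, then $\lambda_d \le bn/2$ by \eqref{E:lambda upper}. So Theorem~\ref{T:distribution} gives
\begin{equation}
\label{E:relative}
	\Prob\left(d(C)>d\right) = e^{-\lambda_d} \left( 1+O(e^{-bn/2}) \right),
\end{equation}
which is positive for large $n$. This proves the theorem. For the corollary, take $d=d_c$ and apply \eqref{E:d kappa}.
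\end{proof}

\begin{remark}
Formula~\eqref{E:relative} also counts the codes in Theorem~\ref{T:existence}: their number is asymptotic to $e^{-\lambda_d}\,\#\calC_n$ throughout the range of that theorem.
\end{remark}

\end{document}
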